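# Nonuniqueness for degenerate fully nonlinear elliptic equations and the normalized $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Dirichlet problem for $|Du|^\gamma F(D^2u)=f$ can have a continuum of solutions with $f$ smooth, for every $\gamma>-1$, $\gamma\ne0$, and every uniformly elliptic $F$. For homogeneous quasilinear operators, uniqueness holds for all $f$ if and only if the operator has divergence form. Otherwise it fails even in $C_c^\infty$. This answers the uniqueness question for the normalized $p$-Poisson equation negatively, for all $p\neq2$ and $n\ge2$. For $p>2$ and $n\ge3$, uniqueness fails even with $f\ge0$.

## 1. Introduction

Throughout, $n\ge2$, $\gamma>-1$ and $1<p<\infty$. We consider
$$|Du|^\gamma F(D^2u)=f, \tag{1.1}$$
where $F$ is uniformly elliptic and $F(0)=0$, and
$$|Du|^\gamma\Delta_p^Nu=f,\qquad \Delta_p^Nu=\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}. \tag{1.2}$$
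For $\gamma=0$, (1.2) is the equation of tug-of-war with noise and running payoff [PS].

The regularity theory of these equations is well developed. Solutions are $C^{1,\alpha}$ in the interior [IS1, AR]. For (1.1), boundary regularity was proved in [BD3, AS], and on $C^{1,\alpha}$ and $C^{1,\mathrm{Dini}}$ domains by Li, Li and Wang [LLW]. It has remained unknown whether the Dirichlet problem determines its solution.

**Previous results.** Uniqueness is known in these cases:

- $f$ has no zeros and the operator is homogeneous (Birindelli–Demengel [BD1, BD2], Lu–Wang [LW]);
- $f\equiv0$ [JLM, IS1];
- $\gamma=0$ in (1.1) [CIL];
- $\gamma=p-2$ in (1.2), which is the variational $p$-Laplacian $\Delta_p$ (Julin–Juutinen [JJ]).

For $p=\infty$, where the operator diffuses in only one direction, Peres, Schramm, Sheffield and Wilson [PSSW] found a counterexample with sign-changing $f$. For finite $p$, uniqueness for $\Delta_p^Nu=f$ "whenever $f$ changes sign or even $f\ge0$" is the first open problem in Parviainen's notes [P, §7]. See also [MPZ, Remark 6.2] for (1.2).

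**New results.** The first theorem requires no convexity, homogeneity or smoothness of $F$.

**Theorem A.** *Let $\gamma\ne0$ and let $F$ be any uniformly elliptic operator with $F(0)=0$. Let $\Omega$ be a bounded domain with an exterior ball at each boundary point. There is $f\in C_c^\infty(\Omega)$ for which (1.1) has a continuum of viscosity solutions in $C(\overline\Omega)$ vanishing on $\partial\Omega$.*

For quasilinear equations we obtain a complete classification, with smooth counterexamples. Let $A$ be a smooth map from $\mathbb R^n\setminus\{0\}$ to the positive definite symmetric matrices, with $A(sq)=s^\gamma A(q)$ for $s>0$. We say that $G[u]=A(Du):D^2u$ has *divergence form* if $A$ is the symmetric part of $Da$ for a smooth vector field $a$ on $\mathbb R^n\setminus\{0\}$. Equivalently, $G[u]=\operatorname{div}a(Du)$ wherever $Du\ne0$.

**Theorem B.** *Let $\Omega$ be any nonempty bounded open set.*

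1. *If $G$ has divergence form, the comparison principle holds for viscosity sub- and supersolutions of $G[u]=f$ in $C(\overline\Omega)$, for every $f\in C(\Omega)$.*
2. *Otherwise there is $f\in C_c^\infty(\Omega)$ for which $G[u]=f$ has a continuum of solutions $u\in C_c^\infty(\Omega)$. They satisfy the equation classically where $Du\neq0$, and $D^2u=0$ and $f=0$ where $Du=0$.*

*For (1.2), the second case occurs exactly when $\gamma\ne p-2$.*

Thus $\Delta_p^N$ for $p\neq2$, and $|Du|^\gamma\Delta u$ for $\gamma\ne0$, are not injective on $C_c^\infty$. A sign condition on $f$ does not restore uniqueness in general.

**Theorem C.** *Suppose that $\gamma<p-2$, and that either $\gamma<0$, or $\gamma=0$ and $n\ge3$. For every integer $N\geq0$ there is $f\in C^N(\overline B_1)$ with $f\ge0$ for which (1.2) has a continuum of viscosity solutions vanishing on $\partial B_1$.*

This covers $\Delta_p^Nu=f\ge0$ for $p>2$, $n\ge3$. It also covers $|Du|^\gamma\Delta u=f\ge0$ for $-1<\gamma<0$, $n\ge2$. We do not settle the case $f\ge0$ for the remaining parameters, which include $\Delta_p^N$ with $p<2$ or $n=2$, and (1.1) with $\gamma>0$.

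**The idea.** To disprove $W^{2,\delta}$ estimates, [LLW] uses $u_M=M^{-(2+\gamma)/(1+\gamma)}\sin Mx_1$. These functions tend to zero in $C^1$, while $|Du_M|^\gamma\Delta u_M$ stays of size one. That right-hand side has mean zero. In two or more variables, bumps with the same scaling can produce a right-hand side with nonzero mean. One solution is then nearly constant. A second solution, with much larger gradient, responds to the mean of $f$.

This gives Theorem B. For Theorem A, a pointwise inequality replaces the mean. For Theorem C, bumps are forbidden by the maximum principle. We replace them by an iterated corrugation modelled on Wolff's snowflakes [W] and their $p$-harmonic version [LNV].

## 2. A criterion for nonuniqueness

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda\le\Lambda$. Let $\mathcal F$ be the class of all $F$ with $F(0)=0$ and
$$\mathcal M^-(X-Y)\le F(X)-F(Y)\le\mathcal M^+(X-Y).$$
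All our operators $G(q,X)$ are continuous for $q\ne0$, are nondecreasing in $X$, and satisfy
$$|q|^\gamma\mathcal M^-(X)\le G(q,X)\le|q|^\gamma\mathcal M^+(X).$$
For $\varphi\in C^2$ we write $G[\varphi]=G(D\varphi,D^2\varphi)$, **with the convention that $G[\varphi]=0$ at critical points.**

Fix $m>\max\{2,\frac{2+\gamma}{1+\gamma}\}$. A *test function at $x_0$* is either a $C^2$ function with $D\varphi(x_0)\ne0$, or a function $c+K|x-x_0|^m$. An upper semicontinuous $u$ is a *subsolution* if $G[\varphi](x_0)\ge f(x_0)$ whenever a test function at $x_0$ touches $u$ from above there. Supersolutions are defined symmetrically.

By the standard argument of translating test functions, this is equivalent to the Birindelli–Demengel definition, and for $\gamma\ge0$ to the usual one; see [DFQ, Lemma 2.1] and [AR, §2]. A $C^2$ function with $G[u]\ge f$ everywhere is a subsolution.

A test function at $x_0$ is also a test function at all nearby points, and $G[\varphi]$ is continuous near $x_0$. Contact can be made strict by adding $\pm|x-x_0|^m$. Hence the usual proofs of stability and of Perron's method [CIL] apply unchanged.

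**Lemma 2.1.** *Let $\Omega$ be as in Theorem A and $f\in C(\overline\Omega)$. Let $\underline u\le\overline u$ in $C(\overline\Omega)$ be a subsolution and a supersolution of $G[u]=f$. Suppose that they agree at some $x_0\in\Omega$ and that $\max_{\partial\Omega}\underline u<\min_{\partial\Omega}\overline u$. Then there is a continuum of solutions vanishing on $\partial\Omega$.*

*Proof.* Fix $c$ between the two boundary extrema. For $0<\sigma\le1$ consider
$$G[u]-\sigma u=h:=f-\sigma\underline u\ \text{ in }\Omega,\qquad u=c\ \text{ on }\partial\Omega. \tag{2.1}$$
This equation has a comparison principle. Indeed, for a subsolution $u$ and a supersolution $v$, an interior maximum point $(x,y)$ of $u(x)-v(y)-j|x-y|^m$ satisfies $\sigma(u(x)-v(y))\le h(y)-h(x)$. This follows from the theorem on sums [CIL] if $x\neq y$, and from the definition if $x=y$. Comparison follows on letting $j\to\infty$.

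For an exterior ball $B_\rho(z)$ put $b=K(\rho^{-L}-|x-z|^{-L})$. If $L$ and then $K$ are large, $c+b$ is a supersolution and $c-b$ is a subsolution of (2.1) for all $\sigma$. Perron's method gives a continuous solution $u_\sigma$, and comparison gives $\underline u\le u_\sigma\le\overline u$.

The barriers give equicontinuity at boundary points. Since $\gamma>-1$, we also have, in the viscosity sense,
$$\mathcal M^-(D^2u_\sigma)\le C|Du_\sigma|,\qquad \mathcal M^+(D^2u_\sigma)\ge-C|Du_\sigma|\qquad\text{where }|Du_\sigma|\ge1 .$$
Uniformly bounded functions satisfying these inequalities have uniform interior Hölder estimates [IS2, Theorem 1.1].

So a subsequence converges, as $\sigma\to0$, to a solution $u^c$ of $G[u]=f$ with boundary value $c$ and $\underline u\le u^c\le\overline u$. The solutions $u^c-c$ take distinct values at $x_0$. ∎

## 3. A covering of an annulus

Theorems A and B share the following setup. On $U=\{1<|x|<2\}$ put
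$$d=(|x|-1)(2-|x|),\qquad Q=e^{-1/d},\qquad \ell=d^2 .$$
Let $v_0\in C^\infty(\mathbb R^n)$ be the radial function that vanishes on $B_1$, satisfies $Dv_0=Q\,x/|x|$ in $U$, and equals a constant $v_\infty>0$ outside $B_2$.

For $x\in U$ and $s\le1$, the ball $B(x,s\ell(x))$ lies in $U$. On it, $\ell$, $Q$ and $Dv_0$ vary by a relative error $O(s)$. In $U$ we have
$$|D^kv_0|\le C_kQ\ell^{1-k}\quad(k\ge1),\qquad v_0\ge c\,\ell Q. \tag{3.1}$$
Call a smooth function on $U$ *flat* if it and each of its derivatives satisfy a bound $CQ^c\ell^{-C}$ with $c>0$. A flat function extends by zero to an element of $C_c^\infty(\mathbb R^n)$.

For small $\tau>0$, choose a maximal family of disjoint balls $B(x_i,\varepsilon_i)$ with $x_i\in U$ and $\varepsilon_i=\tau\ell(x_i)$. Write $Q_i=Q(x_i)$ and $\ell_i=\ell(x_i)$. Given $R\ge6$, maximality and volume counting show that, for $\tau\le\tau_0(R)$:

- the balls $B(x_i,3\varepsilon_i)$ cover $U$;
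- each $B(x_j,4\varepsilon_j)$ meets at most $CR^n$ of the balls $B(x_i,R\varepsilon_i)$;
- for such $i$ and $j$, the ratios $Q_i/Q_j$ and $\ell_i/\ell_j$ lie in $[\frac12,2]$.

## 4. Proof of Theorem A

The class $\mathcal F$ is invariant under $F\mapsto F_s:=F(s\,\cdot)/s$ for $s>0$.

We use a variant of the barrier in [CC, Lemma 4.1]. For $0<r_1<r_2$ there is $\beta=\beta_{r_1,r_2}\in C_c^\infty(B_{2r_2})$ with
$$\mathcal M^+(D^2\beta)\le0\ \text{ for }|x|\ge r_1,\qquad \mathcal M^+(D^2\beta)\le-1\ \text{ for }r_1\le|x|\le r_2 .$$
One can take $-K\exp\big(-L/(2r_2^2-|x|^2)\big)$ on $\{|x|^2<2r_2^2\}$, with $L$ and then $K$ large.

**Lemma 4.1.** *If $\gamma\neq0$, there are $\phi\in C_c^\infty(B_{1/2})$, $\chi\in C_c^\infty(B_1)$ and $c_0>0$ such that, for every $F\in\mathcal F$,*
$$|D\phi|^\gamma F(D^2\phi)\ge F(D^2\chi)+c_0\ \text{ in }B_{1/2},\qquad \mathcal M^+(D^2\chi)\le0\ \text{ outside }B_{1/2}.$$

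*Proof.* By the scaling $\phi\mapsto\phi(4\,\cdot)/4$, we may replace the radii $\frac12$ and $1$ by $2$ and $4$.

Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, $\theta'>0$ on $(0,1)$, and $\theta(s)=e^{-1/s}$ for small $s>0$. Then $\theta^\gamma\theta'$ is bounded. Put $\kappa=\lambda/(2\Lambda)$ and $\sigma=\operatorname{sgn}\gamma$. For small $\delta>0$ define
$$h(r)=r^{-\kappa}\Big[(3\delta)^\kappa\,\theta\big(\tfrac r\delta-1\big)+\big(1-(3\delta)^\kappa\big)\theta\big(\tfrac r\delta-2\big)\Big]\theta\big(\tfrac{1+\delta-r}\delta\big),\qquad \phi(x)=-\sigma\int_{|x|}^\infty h(r)\,dr .$$
Then $|D\phi|=h$ and $D^2\phi=\sigma Y$, where $Y$ has eigenvalues $h'$ (once) and $h/r$ ($n-1$ times). Set
$$E=|D\phi|^\gamma F(D^2\phi)-F(D^2\phi).$$
Where $h=0$ we have $E=0$. Elsewhere $E=\sigma(h^\gamma-1)\cdot\sigma F(\sigma Y)$. The first factor has the sign of $h-1$, and the second lies between $\mathcal M^-(Y)$ and $\mathcal M^+(Y)$.

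On $(0,1]$ the function $r^\kappa h$ is nondecreasing, so $\mathcal M^-(Y)\ge\lambda h/(2r)$. With constants independent of $\delta$ and $F$, we obtain:

- $|E|\le C/\delta$ for $r\le2\delta$, where $h$ is a fixed function of $r/\delta$;
- $E\ge0$ for $2\delta\le r\le1$, where $h\ge1$;
- $E\ge cr^{-1-\kappa}$ for $3\delta\le r\le\frac12$, where $h=r^{-\kappa}\ge2^\kappa$.

For $1\le r<1+\delta$, put $s=(1+\delta-r)/\delta$. Here $h\le1$ and
$$\mathcal M^+(Y)\le r^{-\kappa}\big(n\Lambda\theta(s)-\lambda\theta'(s)/\delta\big).$$
So $E\ge-n\Lambda|h^{1+\gamma}-h|$, and $E\ge0$ unless $\theta'(s)\le C\delta$. As $\delta\to0$, the last condition forces $h$ to approach $0$ or $1$. Hence $E\ge-o(1)$ uniformly for $r\ge1$.

Choose $\omega\in C_c^\infty(B_4)$ with $D^2\omega=-K\,\mathrm{Id}$ on $B_3$, and put $\chi_0=\phi+\delta\omega(\cdot/\delta)$. Then
$$|D\phi|^\gamma F(D^2\phi)-F(D^2\chi_0)\ge E-\delta^{-1}\mathcal M^+\big(D^2\omega(\cdot/\delta)\big).$$
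Fix $K$ so large that the right side is at least $1$ on $B_{3\delta}$. On $B_{4\delta}\setminus B_{3\delta}$, the bound $E\ge c\delta^{-1-\kappa}$ dominates the second term. So for small $\delta$ the right side is at least a fixed $c_1>0$ on $B_{1/2}$, and at least $-o(1)$ elsewhere.

Finally take $\chi=\chi_0+c_2\beta_{1/2,2}$, where $c_2>0$ satisfies $c_2\mathcal M^+(D^2\beta_{1/2,2})\le c_1/2$. Choose $\delta$ so that the error $o(1)$ is at most $c_2/2$. ∎

**Choice of scales.** Since $F$ need not be homogeneous, we look for two distant scales at which it is nearly the same. Let $\mathcal K=\{X:|X|\le\|D^2\chi\|_\infty\}$. By Arzelà–Ascoli there is $L$ such that, among any $L+1$ members of $\mathcal F$, two differ by at most $c_0/4$ on $\mathcal K$.

Fix $b\in(0,1)$ so small that $|e|=1$ and $|\xi|\le2b^{1+\gamma}\|D\chi\|_\infty$ imply
$$|\xi|\le\tfrac12,\qquad \big||e+\xi|^\gamma-1\big|\,|\tilde F(X)|\le c_0/4\quad\text{for all }\tilde F\in\mathcal F,\ X\in\mathcal K. \tag{4.1}$$

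For each $i$, consider the numbers $(Q_i/\varepsilon_i)\,b^{j\gamma-L|\gamma|}$ with $0\le j\le L$. They are all at least $Q_i/\varepsilon_i$. Two of them, $s_i$ and $t_i$, satisfy
$$t_i=a_i^\gamma s_i,\qquad a_i\in\{b,\dots,b^L\},\qquad |F_{s_i}-F_{t_i}|\le c_0/4\ \text{ on }\mathcal K .$$
Put $r_i=a_iQ_i/s_i$. Then $\rho\varepsilon_i\le r_i\le\varepsilon_i$, where $\rho=b^{L(1+2|\gamma|)}$.

**The two barriers.** With $\beta=\beta_{\rho/2,3}$, define
$$\underline u=\sum_i a_iQ_ir_i\,\phi\Big(\frac{x-x_i}{r_i}\Big),$$
$$\overline u=v_0+\sum_i a_i^{1+\gamma}Q_ir_i\,\chi\Big(\frac{x-x_i}{r_i}\Big)+K\sum_i\frac{Q_i\varepsilon_i^2}{\ell_i}\,\beta\Big(\frac{x-x_i}{\varepsilon_i}\Big).$$
We choose $K$ large and then $\tau$ small. All three sums are flat. The last one has gradient $O(K\tau Q)$ and Hessian $O(KQ/\ell)$. In particular $Q/2\le|D\overline u|\le2Q$ in $U$.

Suppose first that $x\in U$ lies in none of the balls $B(x_i,r_i/2)$. Then $G[\underline u]=0$. Every $\chi$-term and every $\beta$-term has $\mathcal M^+(D^2\,\cdot)\le0$, and at least one $\beta$-term contributes at most $-KQ_i/\ell_i$. By (3.1), for large $K$ we get $\mathcal M^+(D^2\overline u)\le-Q/\ell$.

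In $B(x_i,r_i/2)$, with $e=x_i/|x_i|$, we have
$$D\underline u=a_iQ_iD\phi,\qquad D^2\underline u=s_iD^2\phi,$$
$$D\overline u=Q_i\big(e+a_i^{1+\gamma}D\chi+O(K\tau)\big),\qquad D^2\overline u=t_i\big(D^2\chi+O(K\tau)\big).$$
Lemma 4.1, applied to $F_{s_i}$, and (4.1) give
$$G[\underline u]=Q_i^\gamma t_i\,|D\phi|^\gamma F_{s_i}(D^2\phi)\ge Q_i^\gamma t_i\big(F_{t_i}(D^2\chi)+\tfrac34c_0\big),$$
$$G[\overline u]\le Q_i^\gamma t_i\big(F_{t_i}(D^2\chi)+\tfrac14c_0+O(K\tau)\big).$$

Thus, for small $\tau$, there is $c>0$ with
$$G[\underline u]\ge G[\overline u]+2cQ^{1+\gamma}\quad\text{in }U .$$
Also $|\underline u|+|\overline u-v_0|\le CK\tau\ell Q\le v_0$ by (3.1), so $\underline u\le\overline u$. Fix $\tau$.

**The right-hand side.** The function $g=G[\overline u]+cQ^{1+\gamma}$ is locally Lipschitz in $U$, with $|g|+|Dg|\le CQ^{1+\gamma}\ell^{-2}$. For a standard mollifier $\varrho$ and small $\delta$, put
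$$f(x)=\int g\big(x+\delta\ell(x)^2y\big)\varrho(y)\,dy .$$
Then $|f-g|\le cQ^{1+\gamma}$. Changing variables and differentiating the kernel shows that $f$ is flat. Extended by zero, it satisfies $G[\underline u]\ge f\ge G[\overline u]$ on $\mathbb R^n$.

Both barriers vanish on $B_1$. Outside $B_2$ they equal $0$ and $v_\infty$. Lemma 2.1 proves the theorem when $\overline B_2\subset\Omega$. The general case follows from the scaling $u\mapsto r^2u((x-x_0)/r)$, which preserves $F$. ∎

## 5. Proof of Theorem B

### 5.1. Detecting divergence form

Let $\mathcal P$ be the set of functions $\phi=v_0-v_\infty+\psi$ with $\psi\in C_c^\infty(U)$ and $D\phi\ne0$ in $U$. For such $\phi$, both $\phi$ and $G[\phi]$ belong to $C_c^\infty(\mathbb R^n)$.

**Lemma 5.1.** *$G$ has divergence form if and only if $\int G[\phi]=0$ for all $\phi\in\mathcal P$. In that case $a$ can be chosen in $C(\mathbb R^n)\cap W^{1,1}_{\rm loc}$ with $a(0)=0$, and homogeneous of degree $1+\gamma$ if $\gamma\ne0$.*

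*Proof.* We use the classical Saint-Venant compatibility argument. Commas denote derivatives in $q$, and repeated indices are summed. Consider the one-forms
$$\omega_{ij}=(A_{ik,j}-A_{jk,i})\,dq_k .$$
If $A$ is the symmetric part of $Da$, then $\omega_{ij}=dW_{ij}$, where $W$ is the skew part.

Conversely, suppose $\omega_{ij}=dW_{ij}$ with $W$ skew. If $\gamma\ne0$, Euler's formula lets us take $W$ homogeneous of degree $\gamma$. If $\gamma=0$, then $|W|\le C(1+|\log|q||)$. The forms $(A_{ij}+W_{ij})\,dq_j$ are closed. They are exact even when $n=2$, because their integrals over small circles tend to zero. Their primitives give a field $a$ with all the stated properties. The divergence theorem on $U$ then gives $\int G[\phi]=0$ on $\mathcal P$. So far we have not used positivity of $A$.

Now assume $\int G[\phi]=0$ on $\mathcal P$. We must show that the $\omega_{ij}$ are exact. The first variation of the integral gives
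$$A_{ij,kl}(q)\,(X_{ik}X_{jl}-X_{ij}X_{kl})=0$$
at $(q,X)=(D\phi(x),D^2\phi(x))$, for $x\in U$. At $q=Dv_0(x)$ this covers an open set of matrices $X$. So it holds for all symmetric $X$ and, by homogeneity, for all $q\neq0$.

Taking $X=\xi\otimes\xi+\eta\otimes\eta$ shows that the algebraic curvature tensor
$$R_{ijkl}=A_{ik,jl}+A_{jl,ik}-A_{il,jk}-A_{jk,il}$$
has zero sectional curvatures. Hence $R=0$, which says that every $\omega_{ij}$ is closed.

If $n\ge3$, closed forms on $\mathbb R^n\setminus\{0\}$ are exact. If $n=2$ and $\gamma\ne0$, the period of $\omega_{12}$ on $\{|q|=r\}$ is both constant and proportional to $r^\gamma$, so it vanishes.

Finally let $n=2$ and $\gamma=0$. The matrix $A^0=\mathrm{Id}-q\otimes q/|q|^2$ has $\omega_{12}=-d(\arg q)$. Hence $A-cA^0$ has exact forms for some constant $c$. By the first part of the proof,
$$0=\int G[v_0]=c\int_UA^0(Dv_0):D^2v_0=c\int_U\frac Q{|x|}.$$
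So $c=0$. ∎

For (1.2), integration by parts in the radial variable gives
$$\int G[v_0]=(n-1)\,\frac{\gamma+2-p}{1+\gamma}\int_U\frac{Q^{1+\gamma}}{|x|}.$$
So (1.2) has no divergence form when $\gamma\ne p-2$. When $\gamma=p-2$ it is the $p$-Laplacian. This proves the last sentence of Theorem B.

### 5.2. Comparison in the divergence case

We follow the method of [JJ]. Let $u$ be a subsolution and $v$ a supersolution, with $u\le v$ on $\partial\Omega$. Put
$$v_\epsilon(x)=\min_{y\in\overline\Omega}\big(v(y)+|x-y|^m/\epsilon\big).$$
This function is semiconcave and tends uniformly to $v$. On compact subsets of $\Omega$, at almost every point,
$$D^2v_\epsilon\le C_\epsilon|Dv_\epsilon|^{\frac{m-2}{m-1}}\,\mathrm{Id},\qquad G[v_\epsilon]\le f+o(1), \tag{5.1}$$
where $o(1)$ is uniform as $\epsilon\to0$. At a critical point the minimizer is $y=x$, and the second inequality comes from a test function of the second kind.

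Let $a_\delta$ and $A_\delta\ge0$ be mollifications of $a$ and $A$. Mollifying $v_\epsilon$, and using semiconcavity and Fatou's lemma, gives
$$\operatorname{div}a_\delta(Dv_\epsilon)\le A_\delta(Dv_\epsilon):D^2v_\epsilon$$
in distributions, with the pointwise Hessian on the right.

We have $|A_\delta(q)|\le C(1+|q|^\gamma)$ and $\gamma+\frac{m-2}{m-1}>0$. So by (5.1) the right side is bounded above uniformly in $\delta$, and it is nonpositive where $Dv_\epsilon=0$. Fatou's lemma now gives $\operatorname{div}a(Dv_\epsilon)\le f+o(1)$. Likewise, the sup-convolution $u^\epsilon$ satisfies $\operatorname{div}a(Du^\epsilon)\ge f-o(1)$.

For $\eta>0$, test both inequalities with $\zeta=(u^\epsilon-v_\epsilon-\eta)^+$. Its support stays in a fixed compact subset of $\Omega$. Since $A(q)\ge c|q|^\gamma\mathrm{Id}$, we get
$$c\int\big(|Du^\epsilon|+|Dv_\epsilon|\big)^\gamma|D\zeta|^2\le\int\big(a(Du^\epsilon)-a(Dv_\epsilon)\big)\cdot D\zeta\le o(1).$$
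If $\gamma\ge0$, it follows that $D\zeta\to0$ in $L^1$.

If $\gamma<0$, then $a(q)\cdot q\ge c|q|^{2+\gamma}$ and $|a(q)|\le C|q|^{1+\gamma}$. Caccioppoli's inequality bounds $Du^\epsilon$ and $Dv_\epsilon$ in $L^{2+\gamma}_{\rm loc}$, and Cauchy–Schwarz again gives $D\zeta\to0$ in $L^1$.

Hence $u\le v+\eta$ for every $\eta>0$. This proves part 1.

### 5.3. Smooth solutions in the nondivergence case

By Lemma 5.1, some $\phi\in\mathcal P$ has $\int G[\phi]\ne0$. The substitution $\phi\mapsto-\phi(-\,\cdot)$ reverses the sign of this integral. After scaling, we therefore have $\phi\in C_c^\infty(B_1)$ with
$$g:=G[\phi]\in C_c^\infty(B_1),\qquad \int g=1,\qquad D^2\phi=0\ \text{ where }D\phi=0 .$$
Put $\phi_c(y)=c^{1/(1+\gamma)}\phi(y)$ for $c\ge0$, and $\phi_c(y)=-|c|^{1/(1+\gamma)}\phi(-y)$ for $c<0$. Then
$$g_c(y):=G[\phi_c](y)=c^+g(y)-c^-g(-y)$$
has integral $c$ and is Lipschitz in $c$. Write $y_i=(x-x_i)/\varepsilon_i$. For any real numbers $c_i$,
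$$u=\sum_i\varepsilon_i^{\frac{2+\gamma}{1+\gamma}}\phi_{c_i}(y_i)\qquad\text{solves}\qquad G[u]=\sum_ig_{c_i}(y_i)\ \text{ in }U. \tag{5.2}$$
We choose the $c_i$ so that a perturbation of $v_0$ solves the same equation.

For a function $h$ on $U$ let $h^i(y)=h(x_i+\varepsilon_iy)$. Define Banach spaces $X$ and $Y$ by the norms
$$\|z\|_X=\sup_i\frac{\ell_i}{\varepsilon_i^2Q_i}\|z^i\|_{C^{2,1/2}(B_4)},\qquad \|h\|_Y=\sup_i\frac{\ell_i}{Q_i^{1+\gamma}}\|h^i\|_{C^{0,1/2}(B_4)} .$$
By (3.1), $\|G[v_0]\|_Y\le C_0$ independently of $\tau$. Write
$$G[v_0+z]=G[v_0]+A(Dv_0):D^2z+\mathcal N(z),$$
$$\mathcal N(z)=\big(A(Dv_0+Dz)-A(Dv_0)\big):(D^2v_0+D^2z).$$
On each rescaled ball, $Dz/Q_i$ has $C^{0,1/2}$ norm at most $C\tau\|z\|_X$. So on any fixed ball of $X$, the map $\mathcal N$ into $Y$ has Lipschitz constant $O(\tau)$ as $\tau\to0$.

**An approximate inverse.** Take a partition of unity $\psi_i\in C_c^\infty(B(x_i,4\varepsilon_i))$ on $U$, with $|D\psi_i|\le C/\varepsilon_i$. Take $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and let $R\ge16$. Let $\Gamma_i$ be the fundamental solution of $A_i:D^2$, where $A_i=A(Dv_0(x_i))$. For $h\in Y$ set
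$$c_i=\int(\psi_ih)^i\,dy,\qquad k_i=g_{c_i}-(\psi_ih)^i,\qquad z_i=\zeta(\cdot/R)\,(\Gamma_i*k_i),$$
$$Ph=\sum_ig_{c_i}(y_i),\qquad Sh=\sum_i\varepsilon_i^2z_i(y_i).$$

The function $k_i$ is supported in $B_4$ and has integral zero. Therefore
$$|D^j(\Gamma_i*k_i)(y)|\le C_jQ_i^{-\gamma}|y|^{1-n-j}\|k_i\|_\infty\qquad\text{for }|y|\ge8,$$
also when $n=2$. Together with Schauder estimates, this gives
$$\|z_i\|_{C^{2,1/2}}\le CQ_i^{-\gamma}\|k_i\|_{C^{0,1/2}},\qquad \|A_i:D^2z_i-k_i\|_{C^{0,1/2}}\le CR^{-n-1}\|k_i\|_{C^{0,1/2}} .$$
The same bounds hold for differences, because $z_i$ is linear in $k_i$. Moreover, $\|A(Dv_0)^i-A_i\|_{C^{0,1/2}(B_R)}\le CR\tau Q_i^\gamma$.

Summing over at most $CR^n$ overlapping terms, we obtain
$$A(Dv_0):D^2(Sh)=Ph-h+Eh,$$
where $S:Y\to X$ and $E:Y\to Y$ vanish at $0$ and satisfy
$$\operatorname{Lip}S\le CR^n,\qquad \operatorname{Lip}E\le C/R+CR^{n+1}\tau .$$

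**The fixed point.** Choose $R$ large and then $\tau$ small. The map
$$h\mapsto G[v_0]+Eh+\mathcal N(Sh)$$
is then a contraction of $\{\|h\|_Y\le2C_0\}$ into itself. At its fixed point, $v=v_0+Sh$ satisfies $G[v]=Ph=:f$ in $U$. By (5.2), $G[u]=f$ as well.

Since $|c_i|\le CQ_i^{1+\gamma}/\ell_i$, both $u$ and $f$ are flat. Next consider $\tilde v_i=(v^i-v(x_i))/(\varepsilon_iQ_i)$. These functions are bounded in $C^{2,1/2}(B_4)$ and satisfy $\frac12\le|D\tilde v_i|\le2$. They solve $G[\tilde v_i]=\varepsilon_iQ_i^{-1-\gamma}f^i$, whose right side is bounded in every $C^k(B_4)$. Schauder estimates bound them in every $C^k(B_3)$, uniformly in $i$. Hence $v-v_0$ is flat.

So $u$ and $v-v_\infty$ extend to smooth solutions on $\mathbb R^n$ with the same $f$, supported in $\overline B_2$. They differ at the origin. At their critical points the Hessian and $f$ vanish.

Finally, choose disjoint balls $\overline B(z_j,2r_j)\subset\Omega$ converging to a point of $\Omega$ that lies in none of them. In the $j$-th ball place $e^{-1/r_j}w_j((x-z_j)/r_j)$, where $w_j$ is either $u$ or $v-v_\infty$. All the resulting sums belong to $C_c^\infty(\Omega)$ and have the same smooth right-hand side. This proves part 2. ∎

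## 6. Proof of Theorem C

Now $G[u]=|Du|^\gamma\Delta_p^Nu$. Put $t=1+\gamma$. The hypotheses say that $0<t\le1$ and $t<p-1$, and that $n\ge3$ if $t=1$.

Continuous subsolutions of $G[u]=0$ are the continuous $p$-subharmonic functions [JLM]. We use two consequences of the definition.

- A continuous nonnegative function that is $p$-subharmonic where it is positive is $p$-subharmonic.
- Let $u$ be $p$-subharmonic, and let $w\in C(\overline O)$ be $p$-subharmonic in a subdomain $O$, with $w\le u$ on $\partial O$. Then replacing $u$ by $\max(u,w)$ in $O$ preserves $p$-subharmonicity.

### 6.1. A corrugated zero set

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Lemma 6.1.** *There are $c_0>0$ and $H\in C^2(\mathbb T^{n-1}\times[-1,\infty))$, smooth in the interior, such that*
$$|H-y_n|\le\tfrac12,\qquad |DH-e_n|\le\tfrac12,\qquad \Delta_p^NH\ge c_0|D^2H|,$$
*and $I(t)>\max\{1,I(p-1)\}$, where*
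$$I(s)=(2\pi)^{1-n}\int_{\{H=0\}}|DH|^s\,dS .$$

*Proof.* Let $L_0=\Delta_{y'}+(p-1)\partial_n^2$ and $k_0=(p-1)^{-1/2}$, and fix $0<\mu<k_0$. On the half-cylinder,
$$L_0:e^{-\mu y_n}C^{2,1/2}\to e^{-\mu y_n}C^{0,1/2}$$
has a bounded right inverse. For the mean in $y'$, integrate twice from infinity. For the remainder, use the Dirichlet Green kernel, whose mean-free part decays like $e^{-k_0|y_n-\tilde y_n|}$, and Schauder estimates.

Choose the following solution of $L_0h=0$:
$$h=e^{-k_0y_n}\cos y_1\quad\text{if }t<1,$$
$$h=e^{-k_0y_n}(\cos y_1+\cos y_2)+e^{-\sqrt2k_0y_n}\cos(y_1+y_2)\quad\text{if }t=1.$$
For small $\epsilon>0$, the contraction principle gives a $p$-harmonic function $H=y_n+\epsilon h+O(\epsilon^2)$, with the error measured in $e^{-\mu y_n}C^{2,1/2}$. For $r\ge0$, the level set $\Sigma_r=\{H=r\}$ is a graph $y_n=r+g_r(y')$, and
$$g_r=-\epsilon h(\cdot,r)+O(\epsilon^2e^{-\mu r})\quad\text{in }C^2 .$$

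Let $\mathcal H=\operatorname{div}(DH/|DH|)$. The $p$-Laplace equation gives
$$\operatorname{div}\big(|DH|^{s-1}DH\big)=\Big(1-\frac s{p-1}\Big)|DH|^s\mathcal H .$$
Integrate over $\{H>0\}$ and use the coarea formula. We get $I(p-1)=1$ and
$$I(t)=1-\Big(1-\frac t{p-1}\Big)(2\pi)^{1-n}\mathcal J,\qquad \mathcal J=\int_0^\infty\!\!\int_{\Sigma_r}|DH|^{t-1}\mathcal H\,dS\,dr .$$
We show that $\mathcal J<0$.

On a graph, $\mathcal H=-\operatorname{div}\big(Dg_r/\sqrt{1+|Dg_r|^2}\big)$. Two integrations by parts give
$$\int_{\Sigma_r}\mathcal H\,dS=-\frac12\int\Delta g_r\,\log(1+|Dg_r|^2)\,dy'=\frac{\epsilon^3}2\int_{\{y_n=r\}}|D_{y'}h|^2\Delta_{y'}h\,dy'+O(\epsilon^4e^{-\mu r}). \tag{6.1}$$

If $t=1$, the mean of $|D_{y'}h|^2\Delta_{y'}h$ over $\{y_n=r\}$ is $-e^{-(2+\sqrt2)k_0r}$. So $\mathcal J<0$ for small $\epsilon$.

If $t<1$, then to first order $|DH|^{t-1}-1=(1-t)k_0\epsilon h$ and $\mathcal H=-\epsilon h$. Together with (6.1), this gives
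$$\mathcal J=-(1-t)k_0\epsilon^2\int_{\{y_n>0\}}h^2+O(\epsilon^3)<0 .$$

Fix $\epsilon$ and replace $H$ by $H+\vartheta(e^{-\mu H}-1)$, with $\vartheta>0$ small. The zero set is unchanged, and $I(s)$ is multiplied by $(1-\vartheta\mu)^s$, so the strict inequalities persist. The new function satisfies $\Delta_p^NH\ge c\vartheta e^{-\mu y_n}$ and $|D^2H|\le Ce^{-\mu y_n}$. ∎

### 6.2. Bounded subsolutions with large right-hand side

Given $\eta\in(0,1)$, put $B^-=B_1\cap\{x_n<-\eta\}$. A *plug* is a nonnegative function $w\in C(\overline B_1)$ that is $p$-subharmonic in $B_1$ and satisfies $w\le(x_n-\eta)^+$ on $\partial B_1$. By the maximum principle, $w\le1$.

Let $u\ge0$ be $p$-subharmonic, let $T$ be a similarity of ratio $r$ with $T(\overline B_1)$ in the domain of $u$, and let $a>0$. Call $(T,a)$ a *socket* of $u$ if
$$u\circ T\ge ar\,(x_n-\eta)^+\ \text{ on }\overline B_1,\qquad u\circ T=0\ \text{ on }B^- .$$
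To *insert* a plug $w$ is to replace $u$ by $\max(u,\,ar\,w\circ T^{-1})$ on $T(B_1)$. The result is $p$-subharmonic, and it equals $ar\,w\circ T^{-1}$ on $T(B^-)$.

**Proposition 6.2.** *There are $\eta,\beta\in(0,1)$, $c_1>0$, plugs $w_j$ and probability densities $\rho_j\in C_c^\infty(B^-)$, for $j\ge0$, with the following properties.*

1. *Near $\operatorname{supp}\rho_j$, the function $w_j$ is smooth, $Dw_j\ne0$, and $G[w_j]\ge c_12^j\rho_j$.*
2. *$\|\rho_j\|_{C^N}\le C_N^{\,j+1}$ for every $N$.*
3. *$\int_{B(x,s)}\rho_j\le Cs^{n-1+\beta}$ for all $x$, $s$ and $j$.*

*Proof.* **Step 1: one plug.** Fix $L\ge1$ with $\mathcal M^-(Le_n\otimes e_n-\mathrm{Id})\ge0$. For small $\delta$, put $\eta=\delta^2/4$ and
$$\Phi(x)=\big(x',\ x_n+\delta(1-\delta-|x|^2+Lx_n^2)\big),\qquad W=\frac{\delta^2}{1+\delta L}\,H(\Phi/\delta^2).$$
Let $w=W^+$, extended by zero where $\Phi_n<-\delta^2$.

We have $D\Phi=\mathrm{Id}+O(\delta)$. Hence
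$$(1+\delta L)\,\Delta_p^NW\ge\delta^{-2}(c_0-C\delta)|D^2H|+\partial_nH\,\mathcal M^-(D^2\Phi_n)\ge0 .$$
On $\partial B_1$ we have $\Phi_n\le(1+\delta L)x_n^+-\delta^2$, so $W\le x_n^+-\eta$ there. Thus $w$ is a plug.

Let $\Sigma=\{x\in B_1:W=0,\ |x'|<1-2\delta\}$. This is a smooth graph over $\{|x'|<1-2\delta\}$. On it $|\Phi_n|\le\delta^2/2$, so $-C\delta\le x_n\le-\delta^2$. Hence $\Sigma\Subset B^-$. Let $\omega_{n-1}$ be the volume of the unit ball of $\mathbb R^{n-1}$. By periodicity,
$$\omega_{n-1}^{-1}\int_\Sigma|DW|^s\,dS\to I(s)\qquad\text{as }\delta\to0 .$$
Fix $\delta$ so small that these integrals satisfy the strict inequalities of Lemma 6.1.

**Step 2: iteration.** For $z\in\Sigma$ let $Tx=z+rOx$, where the rotation $O$ takes $e_n$ to the direction of $DW(z)$. By Taylor expansion, $(T,|DW(z)|)$ is a socket of $w$ for all small $r$. The area of $\Sigma\cap B(z,r)$ is $(1+o(1))\,\omega_{n-1}r^{n-1}$.

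Vitali's covering theorem therefore gives finitely many sockets $(T_i,a_i)$, of ratios $r_i$, with disjoint balls $T_i(\overline B_1)\subset B^-$, such that
$$S(s):=\sum_ia_i^sr_i^{n-1}\qquad\text{satisfies}\qquad S(t)>\max\{1,S(p-1)\}.$$

For a plug $\tilde w$, let $\mathcal R\tilde w$ be the plug obtained by inserting $\tilde w$ into all these sockets of $w$. For a word $\mathbf i=(i_1,\dots,i_k)$, put $T_{\mathbf i}=T_{i_1}\circ\dots\circ T_{i_k}$, and let $a_{\mathbf i}$ and $r_{\mathbf i}$ be the corresponding products. By induction,
$$\mathcal R^k\tilde w=a_{\mathbf i}r_{\mathbf i}\,\tilde w\circ T_{\mathbf i}^{-1}\quad\text{on }T_{\mathbf i}(B^-). \tag{6.2}$$

Let $\mathcal I$ be the set of words of length $k$ with $a_{\mathbf i}\le1$. Since $t<p-1$, every other word has $a_{\mathbf i}^t\le a_{\mathbf i}^{p-1}$. We can therefore fix $k$ so that
$$M:=\sum_{\mathbf i\in\mathcal I}a_{\mathbf i}^tr_{\mathbf i}^{n-1}\ge S(t)^k-S(p-1)^k\ge2 .$$

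The function $w_0=w^2$ is a plug, and $G[w_0]>0$ where $w>0$. Choose a probability density $\rho_0\in C_c^\infty(B^-\cap\{w>0\})$ and $c_1>0$ with $G[w_0]\ge c_1\rho_0$ on $\{w>0\}$. Set
$$w_j=\mathcal R^{jk}w_0,\qquad \rho_j=M^{-j}\sum_{\mathbf i\in\mathcal I^j}a_{\mathbf i}^tr_{\mathbf i}^{-1}\,\rho_0\circ T_{\mathbf i}^{-1}.$$
Then $\int\rho_j=1$. Property 1 follows from (6.2) and scaling. Property 2 holds because the supports are disjoint and $r_{\mathbf i}\ge r_*^j$, where $r_*=\min_{\mathcal I}r_{\mathbf i}$.

**Step 3: the growth bound.** Choose $\beta\in(0,1)$ with $r_*^\beta\ge\frac12$. For $\mathbf i\in\mathcal I^l$ with $0\le l\le j$,
$$\int_{T_{\mathbf i}(B_1)}\rho_j=M^{-l}a_{\mathbf i}^tr_{\mathbf i}^{n-1}\le r_{\mathbf i}^{n-1+\beta}.$$
Given a ball $B(x,s)$ meeting $\operatorname{supp}\rho_j$, take the longest such word with $B(x,s)\cap\operatorname{supp}\rho_j\subset T_{\mathbf i}(B_1)$. If $l<j$, the ball meets two balls of the next generation, so $s\ge cr_{\mathbf i}$. If $l=j$, its mass is at most $Cr_{\mathbf i}^{n-1+\beta}\min\{1,(s/r_{\mathbf i})^n\}$. Property 3 follows in both cases. ∎

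### 6.3. Two homogeneous profiles

We use the following theorem [T, PV]. In every open circular cone there is a positive $p$-harmonic function $\Psi$ that vanishes continuously on the boundary and is homogeneous of some degree $k>0$.

Extend $\Psi$ by zero. The estimate $\sup_{B_1}\Psi\le C\|\Psi\|_{L^p(B_2)}$ for subsolutions shows that $k\to\infty$ as the aperture tends to zero. There are uncountably many apertures. So we can find distinct coaxial cones $\mathcal C\subset\mathcal C'$, with functions $\Psi,\Psi'$ of arbitrarily large degrees $k,k'$, such that $|k-k'|<\frac14$. Put
$$\kappa=k-\tfrac12<k',\qquad \alpha=(\kappa-1)t-1 .$$
We choose the cones so that $\kappa>2$ and $2^{\alpha-N}\ge4C_N$, where $C_N\geq 1$ is the constant in Proposition 6.2.

Let $V_0>0$ be smooth and $\kappa$-homogeneous on $\mathbb R^n\setminus\{0\}$, and equal to $(\Psi')^{\kappa/k'}$ near $\overline{\mathcal C}\setminus\{0\}$. Then $DV_0\ne0$ by Euler's formula, and $\Delta_pV_0<0$ on $\overline{\mathcal C}\setminus\{0\}$.

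Let $\mathcal A=\{\frac18<|x|<8\}$ and $\mathcal A'=\{\frac14\le|x|\le2\}$. Take a smooth $\xi\ge0$ with $\xi=0$ on $\{\frac12\le|x|\le1\}$ and $\xi=1$ on $\partial\mathcal A'$. Fix $\delta_0>0$ so small that $V=V_0+\delta_0\xi$ satisfies
$$DV\ne0\ \text{ on }\overline{\mathcal A},\qquad \Delta_pV<0\ \text{ on }\overline{\mathcal A}\cap\mathcal C_1,$$
where $\mathcal C_1$ is a coaxial cone slightly wider than $\mathcal C$.

Three parameters remain. They will be fixed in this order: $\tau$ small, $K$ large, and an integer $J$ large.

### 6.4. The right-hand side and the subsolution

Let $Z$ be a maximal $4\tau$-separated subset of $\{\frac12+3\tau\le|x|\le1-3\tau\}\setminus\mathcal C_1$. For $z\in Z$ put $T_zx=z+\tau e_n+\eta\tau x$. Define
$$f(x)=K\sum_{j\ge0}2^{-j\alpha}\sum_{z\in Z}\rho_{J+j}\big(T_z^{-1}(2^jx)\big)\ \ge0 .$$
The $j$-th term is supported in $\{2^{-j-1}<|x|<2^{-j}\}$. Its $C^N$ norm is $O(4^{-j})$, by property 2 and the choice of the cones. So $f\in C^N(\mathbb R^n)$ and $f(0)=0$.

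Fix a ball $B_*\Subset\mathcal C\cap\{\frac12<|x|<1\}$. Let $b$ be $p$-harmonic in the connected set
$$O=\{\tfrac12<|x|<1\}\setminus\Big(\overline B_*\cup\bigcup_{z\in Z}\overline B(z,\tau)\Big),$$
with $b=\min_{\overline B_*}\Psi$ on $\partial B_*$ and $b=0$ on the rest of $\partial O$. By the strong maximum principle and Hopf's lemma, there is $a=a(\tau)>0$ with $b(x)\ge a(|x-z|-\tau)$ for $\tau\le|x-z|\le2\tau$ and all $z\in Z$.

Replace $\Psi$ by $\max\big(\Psi,2^{-jk}b(2^j\cdot)\big)$ in $2^{-j}O$, for every $j\ge0$. The result is $p$-subharmonic and vanishes on the balls $2^{-j}B(z,\tau)$. Each pair $(2^{-j}T_z,\,2^{-j(k-1)}a)$ is a socket of it. Indeed, $|e_n+\eta x|-1\ge\eta x_n$ for all $x$, and $|e_n+\eta x|<1$ on $B^-$.

Insert $w_{J+j}$ into all these sockets, and call the result $\underline u$. It is $p$-subharmonic, and $0\le\underline u\le C|x|^k$. Near the support of the $(j,z)$ term of $f$, it is smooth with nonzero gradient, and
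$$G[\underline u]\ge\frac{c_1a^t}{\eta\tau}\;2^{J+j-jt/2}\;2^{-j\alpha}\rho_{J+j}\big(T_z^{-1}(2^jx)\big).$$
Since $t\le1$, the function $\underline u$ is a subsolution of $G[u]=f$ in $B_1$ once $J$ is large in terms of $\tau$ and $K$.

### 6.5. The supersolution

In this subsection, constants are independent of $\tau$, $K$, $J$ and $l$.

For $l\ge3$ let $f_l(x)=2^{l\alpha}f(2^{-l}x)$. On $\mathcal A$ this is a linear combination, with coefficients at least $cK$, of the bumps
$$\rho_{J+l+i}\big(T_z^{-1}(2^ix)\big),\qquad -3\le i\le2,\quad z\in Z .$$
Each bump has integral comparable to $\tau^n$. The bumps are supported in disjoint balls of radii comparable to $\tau$. Every point of $\mathcal A$ where $\Delta_pV>0$ lies within $C\tau$ of one of these balls.

Assign each such point to a nearest ball. Multiply each bump by the constant that makes its integral equal to the mass of $(\Delta_pV)^+$ assigned to it. These constants lie in $[0,C]$. Let $\mu_l$ be the sum of the resulting functions. Then
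$$0\le\mu_l\le\frac CK f_l,\qquad \Big|\int_{\mathcal A}\varphi\,\big(\mu_l-(\Delta_pV)^+\big)\Big|\le C\tau\operatorname{Lip}\varphi,\qquad \int_{B(x,s)}\mu_l\le Cs^{n-1+\beta}. \tag{6.3}$$
The last bound follows by counting balls if $s\ge\tau$, and from property 3 if $s\le\tau$.

Let $\Xi_l$ be the gradient of the Newtonian potential of $(\mu_l-(\Delta_pV)^+)\mathbf 1_{\mathcal A}$, so that $\operatorname{div}\Xi_l$ equals this function. By the last bound in (6.3), $\Xi_l$ is bounded in $C^{0,\beta}(\overline{\mathcal A})$. By the second bound and compactness, $\|\Xi_l\|_{L^\infty(\mathcal A)}\to0$ as $\tau\to0$, uniformly in $J$ and $l$.

Let $V_l\in V+W_0^{1,p}(\mathcal A)$ be the weak solution of
$$\Delta_pV_l=\operatorname{div}\big(|DV|^{p-2}DV+\Xi_l\big)=\mu_l-(\Delta_pV)^- .$$
Testing with $V_l-V$ shows that $V_l\to V$ in $W^{1,p}$ as $\tau\to0$.

We now use the interior estimate for $\Delta_pv=\operatorname{div}\Xi$ with $\Xi\in C^{0,\beta}$: the gradient $Dv$ is locally Hölder continuous, with bounds depending on $v$ and $\Xi$ only through $\|Dv\|_{L^p}$ and $\|\Xi\|_{C^{0,\beta}}$ [DKS]. It follows that $V_l\to V$ in $C^1_{\rm loc}(\mathcal A)$, uniformly in $J$ and $l$.

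Fix $\tau$ so that, on $\mathcal A'$ and for all $J$ and $l$,
$$|DV_l|\ge c>0,\qquad |V_l-V|<\min\Big\{\frac{\delta_0}{1+2^\kappa},\ \frac12\min_{\mathcal A'}V_0\Big\}. \tag{6.4}$$
The right side of the equation for $V_l$ is Lipschitz, so $V_l$ is $C^2$ near $\mathcal A'$. On $\mathcal A'$,
$$G[V_l]=|DV_l|^{\gamma+2-p}\Delta_pV_l\le C\mu_l\le f_l,$$
provided $K$ is large. Fix such a $K$, and then fix $J$ as in §6.4.

The functions $v_l(x)=2^{-l\kappa}V_l(2^lx)$ satisfy $G[v_l]\le f$ on $2^{-l}\mathcal A'$. For $0<|x|<\frac18$, let $\overline u(x)$ be the minimum of the $v_l(x)$ over those $l\geq3$ with $x\in2^{-l}\mathcal A'$. Put $\overline u(0)=0$.

By (6.4) and the choice of $\xi$, we have $v_{l+1}<v_l$ on the inner boundary of $2^{-l}\mathcal A'$. For $l\ge4$ we also have $v_{l-1}<v_l$ on the outer boundary. So away from the origin, $\overline u$ is locally a minimum of finitely many classical supersolutions. Moreover,
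$$c|x|^\kappa\le\overline u\le C|x|^\kappa .$$
No function with nonzero gradient touches $\overline u$ from below at the origin, and $f(0)=0$. Hence $\overline u$ is a supersolution in $B_{1/8}$.

### 6.6. Conclusion

Since $k>\kappa$, on a small ball $B_r$ we have
$$\underline u\le\overline u,\qquad \underline u(0)=\overline u(0)=0,\qquad \max_{\partial B_r}\underline u<\min_{\partial B_r}\overline u .$$
Lemma 2.1 gives a continuum of solutions vanishing on $\partial B_r$. Rescaling $B_r$ to $B_1$ proves Theorem C. ∎
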